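\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathfrak{i}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Separation theorems for Cayley automatic groups]
{A short proof of the separation theorems for Cayley automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cayley distance function of a Cayley automatic structure records how far
normal forms, read as paths, end from the elements they represent. Berdinsky,
Elder and Taback found lower bounds for it that are independent of the
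structure, for groups with super-quadratic Dehn function and for groups with
no finite presentation. We give a short proof of both of their theorems. One
pumping step, iterated in a free group, compares the Cayley distance function
with a single filling function of the group, and all the bounds are read off
from that function. The proof needs no fellow traveler estimate, no diagrams
and no recoding of normal forms, and it covers every Dehn function that is not
$O(n^2)$.
\end{abstract}

\maketitle

\section{Introduction}

In a Cayley automatic group, as defined by Kharlampovich, Khoussainov and
Miasnikov \cite{KKM}, elements are named by the words of a regular language,
and multiplication by a generator is recognized by a finite automaton. These
groups include the automatic groups of \cite{Epstein} and many others, such as
the Heisenberg, Baumslag--Solitar and lamplighter groups. The extra freedom is
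that a word need not spell a path to the element it names.

Berdinsky and Trakuldit \cite{BT1} measured this discrepancy by the
\emph{Cayley distance function}, and showed that it can be bounded only if the
group is automatic. Following Berdinsky, Elder and Taback \cite{BET}, a group
is \emph{$f$-separated} if $f$ is a coarse lower bound for the Cayley distance
function of each of its Cayley automatic structures. Write $\ii(n)=n$. The
purpose of this note is to give a simpler proof of the two main theorems of
\cite{BET}. The terms in them are recalled in Sections~\ref{sec:fp}
and~\ref{sec:nfp}.

\begin{theoremx}[Finitely presented groups]\label{thm:A}
Let $G$ be a finitely presented Cayley automatic group with Dehn function
$\delta$. If $\delta$ is not $O(n^2)$, and in particular if $\delta$ is
super-quadratic, then $G$ is $\phi$-separated for an unbounded function $\phi$
that depends only on $G$. If $\delta$ is strongly-super-polynomial, then $G$
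is $\ii$-separated.
\end{theoremx}

The first assertion is proved in \cite{BET} for super-quadratic $\delta$. The
form above also covers the almost quadratic, but not quadratic, Dehn functions
left open there.

\begin{theoremx}[Non-finitely presented groups]\label{thm:B}
Let $G$ be a Cayley automatic group with no finite presentation. Then $G$ is
$\phi$-separated for a non-decreasing step function $\phi$ that depends only
on $G$ and satisfies $\phi(n)=n$ for infinitely many $n$. If $G$ is dense,
then $G$ is $\ii$-separated.
\end{theoremx}

The proof in \cite[Proposition~3.2]{BET}, like the related arguments in
\cite{BT1,BT2,KB}, adapts the quadratic isoperimetric inequality for automatic
groups \cite[Theorem~2.3.12]{Epstein}. A loop is cut into corridors, one for
each edge. The sides of each corridor are shown to fellow travel up to a
controlled error, and the corridor is then subdivided into cells. To deduce
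the theorems, \cite{BET} builds a separate lower bound in each case and
transports structures between generating sets.

We keep the first step, which writes a relator as a product of one relator for
each edge, and make two changes. First, we do not subdivide these relators but
pump them. Deleting a circuit near the end of a run of the automaton changes
the relator by one conjugate of a short relator, so an induction replaces the
geometry. The induction can be run in the free group on any generating set,
whatever the alphabet of the structure. This removes the need to transport
structures or to prove that density is independent of the generators
\cite[Proposition~2.10 and Lemma~5.2]{BET}. Second, we record the outcome in
one function $\lambda$, defined for every finitely generated group, which
absorbs the area constant of the structure. All four assertions above then
follow from the definition of $\lambda$ in a few lines each.

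Pumping relators is an old idea: it is the way one shows that groups with
context-free word problem are finitely presented \cite{Anisimov}; see also
\cite{FSS}. Gilman \cite{Gilman} studied the edge relators of an automatic
group as a formal language. The areas used to define $\lambda$ are those
underlying the Dehn spectrum of Osin and Rybak \cite{OR}.

Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:pump}
the pumping argument. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in
Sections~\ref{sec:fp} and~\ref{sec:nfp}. Section~\ref{sec:end} comments on
the remaining groups.

\section{Cayley automatic groups and filling functions}\label{sec:defs}

\subsection{Cayley automatic groups}

Let $S$ be a finite symmetric generating set of a group $G$, with evaluation
map $\pi\colon S^*\to G$ and word metric $d_S$. For $u,v\in S^*$, let
$u\otimes v$ be the two-row word of length $\max\{|u|,|v|\}$ obtained by
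writing $u$ above $v$ and padding the shorter row on the right. A relation
$R\subseteq S^*\times S^*$ is \emph{regular} if a finite automaton accepts
exactly the words $u\otimes v$ with $(u,v)\in R$.

\begin{definition}
A \emph{Cayley automatic structure} $(S,L,\psi)$ on $G$ consists of such a set
$S$, a regular language $L\subseteq S^*$ and a bijection $\psi\colon L\to G$
for which
\[
R_g=\{(u,v)\in L\times L\mid \psi(u)g=\psi(v)\}
\]
is regular for each $g\in S$. Its \emph{Cayley distance function} is the
non-decreasing function
\[
h(n)=\max\{d_S(\pi(u),\psi(u))\mid u\in L,\ |u|\leq n\}.
\]
\end{definition}

These are the structures written $(S,S,L,\psi)$ in \cite{BET}. We use one
textbook fact about automata: a composite of regular relations is regular
\cite[\S1.4]{Epstein}. Hence $R_g$ is regular for every $g\in G$.

\begin{definition}
For non-negative non-decreasing functions defined on all large integers, write
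$f\preceq f'$ if there are positive integers $K,M$ with $f(n)\leq Kf'(Mn)$ for
all large $n$. A Cayley automatic group is \emph{$f$-separated} if
$f\preceq h$ for the Cayley distance function $h$ of every Cayley automatic
structure on it.
\end{definition}

Since $\preceq$ is transitive, an $f'$-separated group is $f$-separated
whenever $f\preceq f'$.

\subsection{Filling functions}

Fix a finite generating set $X$ of $G$. It is chosen once for the group, before
any structure is considered, and need not be related to $S$. Write $G=F/N$,
where $F$ is free on $X$, and let $\|w\|$ be the reduced length of $w\in F$. We
call the elements of $N$ \emph{relators}.

For $w\in N$ and $r\geq1$, let $A_r(w)$ be the least $k\geq0$ such that $w$ is
a product of $k$ conjugates of relators of length at most $r$, and put
$A_r(w)=\infty$ if there is no such product. Thus $A_r$ is invariant under
conjugation and $A_r(ww')\leq A_r(w)+A_r(w')$.

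\begin{definition}\label{def:lambda}
For $n\geq1$, let $\lambda(n)$ be the least positive integer $r$ such that
\[
A_r(w)\leq r\|w\|^2\quad\text{for all $w\in N$ with $\|w\|\leq n$.}
\]
\end{definition}

The value $r=n$ qualifies, so $\lambda(n)\leq n$, and $\lambda$ is clearly
non-decreasing. Here $r$ is both the permitted length of a relator and the
isoperimetric constant. It is this double role that lets one function serve
for all structures.

\section{Pumping and filling}\label{sec:pump}

We begin with the pumping step. Part (2) is the familiar bounded length
difference property \cite[Lemma~2.3.9]{Epstein}, which comes out of the same
argument.

\begin{lemma}\label{lem:pump}
Suppose that $R_g$ is accepted by an automaton with at most $m$ states, and
let $(u,v)\in R_g$.
\begin{enumerate}
\item If $|u\otimes v|\geq m$, there is a pair $(u',v')\in R_g$ with
$|u'\otimes v'|<|u\otimes v|$ and
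\[
(u,v)=(pa,qb),\qquad (u',v')=(pa',qb'),
\]
where $p,q\in S^*$ and the words $a,b,a',b'\in S^*$ have length at most $m$.
\item $|v|<|u|+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $u\otimes v=yz$ with $|z|=m$. An accepting run visits some state
twice while reading $z$. Deleting the letters read between the two visits
gives a shorter accepted word $yz'$, which equals $u'\otimes v'$ for some
$(u',v')\in R_g$. Take $(p,q)$, $(a,b)$ and $(a',b')$ to be the rows of $y$,
$z$ and $z'$, with the padding erased.

(2) If $|v|\geq|u|+m$, then the top row of $z$ is all padding, so $u'=u$. Then
$\psi(v')=\psi(u)g=\psi(v)$, so $v'=v$. This contradicts
$|u'\otimes v'|<|u\otimes v|$.
\end{proof}

\begin{proposition}\label{prop:main}
For every Cayley automatic structure $(S,L,\psi)$ on $G$ there are positive
integers $c,m$ such that
\[
\lambda(n)\leq 4c\bigl(m+h(2mn)\bigr)+2\qquad\text{for all }n\geq1.
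\]
Consequently, if $G$ is Cayley automatic and $\lambda$ is unbounded, then $G$
is $\lambda$-separated.
\end{proposition}

\begin{proof}
Choose $m>|\psi^{-1}(1)|$ so that each $R_x$ with $x\in X^{\pm1}$ is accepted
by an automaton with at most $m$ states. Choose a preimage $\theta(s)\in F$ of
each $s\in S$, let $c\geq1$ bound their lengths, and extend $\theta$ to a
monoid homomorphism $S^*\to F$. For $u\in L$, let $\gamma_u$ be the image
under $\theta$ of a shortest word representing $\pi(u)^{-1}\psi(u)$. Then
\[
\bar u=\theta(u)\gamma_u
\]
is a preimage of $\psi(u)$ in $F$, and $\|\gamma_u\|\leq c\,h(|u|)$. In
particular, $\bar ux\bar v^{-1}$ is a relator whenever $(u,v)\in R_x$.

Fix $n\geq 1$ and put $r=4c(m+h(2mn))+2$. We claim that if $x\in X^{\pm1}$,
$(u,v)\in R_x$ and $|u\otimes v|\leq 2mn$, then
\begin{equation}\label{eq:edge}
A_r(\bar ux\bar v^{-1})\leq |u\otimes v|+1.
\end{equation}
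We use induction on $|u\otimes v|$. If $|u\otimes v|<m$, then
$\|\bar ux\bar v^{-1}\|\leq r/2$ and the claim holds. Otherwise take $(u',v')$
from Lemma~\ref{lem:pump}(1). The two relators differ only in the middle:
\[
\bar ux\bar v^{-1}=\theta(p)\,\alpha\,\theta(q)^{-1},\qquad
\bar u'x(\bar v')^{-1}=\theta(p)\,\beta\,\theta(q)^{-1},
\]
where
\[
\alpha=\theta(a)\gamma_u\,x\,\gamma_v^{-1}\theta(b)^{-1}
\quad\text{and}\quad
\beta=\theta(a')\gamma_{u'}\,x\,\gamma_{v'}^{-1}\theta(b')^{-1}
\]
each have length at most $2c(m+h(2mn))+1=r/2$. So the first relator is
$\theta(p)\,\alpha\beta^{-1}\,\theta(p)^{-1}$ times the second, and
$\alpha\beta^{-1}$ is therefore a relator, of length at most $r$. The
inductive hypothesis for $(u',v')$ now gives \eqref{eq:edge}.

Let $w=x_1\cdots x_k$ be a reduced relator with $1\leq k\leq n$, and let
$u_i\in L$ satisfy $\psi(u_i)=x_1\cdots x_i$ in $G$, for $0\leq i\leq k$. Then
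$(u_{i-1},u_i)\in R_{x_i}$, so Lemma~\ref{lem:pump}(2) gives
$|u_i|<m(i+1)\leq2mk$. Since $u_k=u_0$, we have
\[
\bar u_0\,w\,\bar u_0^{-1}=\prod_{i=1}^k\bar u_{i-1}x_i\bar u_i^{-1}
\]
in $F$. By \eqref{eq:edge}, $A_r(w)\leq k\cdot2mk\leq rk^2$. Hence
$\lambda(n)\leq r$.

Finally, if $\lambda$ is unbounded then so is $h$. For large $n$ we then have
$h(2mn)\geq1$, and so $\lambda(n)\leq(4cm+4c+2)\,h(2mn)$. Thus
$\lambda\preceq h$.
\end{proof}

\section{Separating finitely presented groups}\label{sec:fp}

Let $\langle X\mid\mathcal R\rangle$ be a finite presentation of $G$. Its
\emph{Dehn function} $\delta(n)$ is the least $k$ such that every relator of
length at most $n$ is a product of at most $k$ conjugates of elements of
$\mathcal R^{\pm1}$.

\begin{definition}[{\cite[Definition~4.3]{BET}}]
The function $\delta$ is \emph{super-quadratic} if $\delta(n)/n^2\to\infty$.
It is \emph{strongly-super-polynomial} if it is not identically zero and
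$n^2\delta(n)t(n)\preceq\delta(n)$ for some unbounded non-decreasing function
$t$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Define $\lambda$ using the generators $X$ of the presentation. A relator of
length at most $n$ is a product of at most $\lambda(n)n^2$ conjugates of
relators of length at most $\lambda(n)$. Therefore
\begin{equation}\label{eq:dehn}
\delta(n)\leq\lambda(n)\,n^2\,\delta(\lambda(n))\leq n^3\,\delta(\lambda(n)).
\end{equation}
If $\delta$ is not $O(n^2)$, the first inequality shows that $\lambda$ is
unbounded. By Proposition~\ref{prop:main} we may take $\phi=\lambda$.

If $\delta$ is strongly-super-polynomial, we compare values of $\delta$ as in
\cite{BET}. Since $t(n)\to\infty$, there is a positive integer $M$ with
$n^2\delta(n)\leq\delta(Mn)$ for all large $n$. Using this twice, and then
\eqref{eq:dehn}, we get
\[
n^4\delta(n)\leq\delta(M^2n)\leq M^6n^3\,\delta(\lambda(M^2n)).
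\]
For large $n$ we have $n>M^6$ and $\delta(n)>0$, so
$\delta(n)<\delta(\lambda(M^2n))$. As $\delta$ is non-decreasing,
$n<\lambda(M^2n)$. Thus $\ii\preceq\lambda$, and $G$ is $\ii$-separated by
Proposition~\ref{prop:main}.
\end{proof}

\section{Separating non-finitely presented groups}\label{sec:nfp}

In our notation, density reads as follows.

\begin{definition}[{\cite[Definition~5.1]{BET}}]\label{def:dense}
A group is \emph{dense} if it has a finite generating set $X$ and integers
$1\leq E<E'$ such that, for all large $n$, some word over $X^{\pm1}$ of length
between $En$ and $E'n$ represents a relator $w_n$ with $A_n(w_n)=\infty$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Consider the integers $\ell\geq2$ for which some relator $w$ of length $\ell$
has $A_{\ell-1}(w)=\infty$. There are infinitely many of them, say
$\ell_1<\ell_2<\cdots$. Indeed, otherwise every long enough relator would be a
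product of conjugates of shorter ones, and $G$ would be finitely presented.

By Definition~\ref{def:lambda}, $\lambda(\ell_i)=\ell_i$. As in \cite{BET},
put $\phi(n)=\ell_i$ for $\ell_i\leq n<\ell_{i+1}$. Then $\phi(\ell_i)=\ell_i$
for all $i$, and $\phi\leq\lambda$ because $\lambda$ is non-decreasing. By
Proposition~\ref{prop:main}, $G$ is $\phi$-separated.

If $G$ is dense, define $\lambda$ using the set $X$ of
Definition~\ref{def:dense}. The relator $w_n$ shows that $\lambda(E'n)>n$ for
all large $n$. Thus $\ii\preceq\lambda$, and $G$ is $\ii$-separated by
Proposition~\ref{prop:main}.
\end{proof}

\section{Conclusion}\label{sec:end}

For a finitely presented group with Dehn function $O(n^2)$, the function
$\lambda$ is bounded, so Proposition~\ref{prop:main} gives no information. If
one does not ask for an explicit function, the classical diagonal argument of
du Bois-Reymond covers these groups too. The following observation is
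independent of the proofs above. It relies on \cite[Theorem~8]{BT1}: a group
that has a Cayley automatic structure with bounded Cayley distance function is
automatic.

\begin{proposition}
Every Cayley automatic group $G$ that is not automatic is $f$-separated for
some unbounded function $f$.
\end{proposition}

\begin{proof}
A structure on $G$ is determined by $S$, by automata for $L$ and the relations
$R_s$ with $s\in S$, and by the word $\psi^{-1}(1)$. So $G$ has only countably
many Cayley distance functions $h_1,h_2,\dots$, and each is unbounded. Choose
$n_1<n_2<\cdots$ with $h_i(n_k)\geq k$ for all $i\leq k$, and put $f(n)=k$ for
$n_k\leq n<n_{k+1}$. Then $f(n)\leq h_i(n)$ for all $n\geq n_i$.
\end{proof}

Berdinsky, Elder and Taback conjecture that one can always take $f=\ii$. The
arguments here do not settle this.

\end{document}
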